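\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\calo}{{\cal O}}
\newcommand{\calk}{{\cal K}}
\newcommand{\calr}{{\cal R}}
\newcommand{\caly}{{\cal Y}}
\newcommand{\ms}{m_{\rm S}}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\la}{\lambda}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\title{\bf An Optimal Horizontal Symmetry for the\\ Supersymmetric Flavor and CP Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far a horizontal symmetry that commutes with SO(10) can
suppress flavor and CP violation when the soft terms are the most general
ones it allows. For any group and any breaking pattern, the relative
splitting of the sfermion masses is at least of order $y_c^2\sim\la^8$, the
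left- and right-handed mixings of down squarks and sleptons are at least of
order $|V_{ti}V_{tj}|$, and the phases in the electron and down-quark dipole
moments are at least of order $\la^{10}$, where $\la\simeq0.2$. We then
construct a model, based on a finite subgroup of U(2) and on spontaneous CP
violation, that reaches all these limits at once. It accommodates the charged
fermion masses and the full CKM matrix, including its large phase. It needs
neither heavy scalars for the first two families nor trilinear terms
proportional to the Yukawa couplings.
\end{abstract}

\section{Introduction}

Superpartners at the TeV scale would induce flavor changing neutral currents
(FCNC) and electric dipole moments (EDMs) far above the experimental limits,
unless the soft supersymmetry-breaking (SSB) terms have a very special form.
One would like this form to be dictated by the horizontal symmetry $G_H$ that
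keeps the first two families light. Grand unified theories (GUTs) add a
strong restriction. If $G_H$ commutes with SO(10), it must act identically on
all the quarks and leptons.

Pomarol and Tommasini \cite{pt} studied this problem for subgroups of U(2),
with the families in a ${\bf 2+1}$ representation (see also
ref.~\cite{early}). For general SSB terms they found a splitting of the first
two squark families
\be
\delta m^2/m^2\sim m_s/m_b\sim\la^2 ,\qquad \la\simeq 0.2 ,
\ee
which is too large for $\varepsilon_K$. They therefore added one of three
ingredients: heavy scalars for the first two families, small values for all
the CP-violating phases, or texture zeros together with real trilinear terms
proportional to the superpotential.

Barbieri, Hall, Raby and Romanino \cite{bhrr} lowered the splitting to
$\la^4\sim10^{-3}$. Their models predict
$|V_{ub}/V_{cb}|=\sqrt{m_u/m_c}$, which fails by a factor of two. The
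versions of ref.~\cite{dudas} repair this relation, but they have a large
right-handed $s$--$b$ mixing and commute only with SU(5). Models based on
SU(3) and spontaneous CP violation \cite{rvv,akmr} are compatible with
SO(10). In ref.~\cite{akmr} the phases of the electron and down-quark dipole
moments are of order $\bar\epsilon\simeq0.13$, and can be brought down to
$\bar\epsilon^{\,3}$ by special assumptions on supersymmetry breaking.
Abelian symmetries that do not commute with a GUT can give phases of order
$\la^6$ \cite{nr}.

In this paper we find the best suppression that a symmetry commuting with
SO(10) can provide. We show that, whatever the group and its breaking,
\be
\frac{\delta m^2}{m^2}\gtrsim\la^8 ,\qquad
(\delta_{12},\delta_{13},\delta_{23})\gtrsim(\la^5,\la^3,\la^2) ,\qquad
\varphi_{d,e}\gtrsim\la^{10} .
\label{main}
\ee
Here $\delta_{ij}$ are the mass insertions of down squarks and sleptons of
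either chirality, and $\varphi_{d,e}$ are the phases that control the
down-quark and electron EDMs. We then give a model with a realistic
Cabibbo--Kobayashi--Maskawa (CKM) matrix in which every $\gtrsim$ in
eq.~(\ref{main}) becomes $\sim$. The splitting is four powers of $\la$ below
that of ref.~\cite{bhrr}, and $\varphi_{d,e}$ are about four orders of
magnitude below the smallest values of ref.~\cite{akmr}.

Several of our ingredients are known. Flavons in the symmetric tensor of
U(2), entering the Yukawa couplings linearly, come from ref.~\cite{bhrr}, and
the use of a tetrahedral subgroup from ref.~\cite{acl}. Holomorphic zeros and
a Cabibbo angle generated in the up sector come from alignment models
\cite{ns}, and their combination with spontaneous CP violation from
ref.~\cite{nr} (see ref.~\cite{aloni} for the leptons). In
ref.~\cite{ishiduki} CP violation is confined to one Yukawa sector; there it
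is the down sector, while we choose the up sector. That $Y_u^\dagger Y_u$ is
always allowed in the squark masses is familiar from minimal flavor violation
\cite{mfv}. Lower bounds on squark mixing for Abelian groups were given in
ref.~\cite{nirraz}, and CKM-like mixings of both chiralities are known to
arise radiatively in SO(10) \cite{bhs}. To our knowledge the bound on the
phases, and a model that reaches all the bounds (\ref{main}), are new.

In section 2 we define the framework and present the model. In section 3 we
derive the lower bounds and show that the model reaches them. Section 4
contains the consequences for FCNC, EDMs and $\mu\to e\gamma$, and section 5
our conclusions. In the appendix we obtain the vacuum expectation values
(VEVs) and the $F$-terms of the flavons from a superpotential.

\section{Fermion masses and horizontal symmetries}

\subsection{General considerations}

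We work in the effective theory below a cutoff $\Lambda$, which we set to 1.
The superfields $Q,U^c,D^c,L,E^c$ belong to one and the same
three-dimensional unitary representation of $G_H$. The Higgs doublets
$H_{u,d}$ transform at most by phases. The group may include CP and
$R$-symmetries, and it is broken by chiral superfields $\phi$ (flavons).
Supersymmetry is broken by the spurion $\eta=\ms\theta^2$. The relevant part
of the Lagrangian is
\begin{align}
{\cal L}={}&\int d^4\theta\,\Big[\sum_f f^\dagger K_f f
+(K_\mu H_uH_d+h.c.)\Big]\nonumber\\
&+\Big(\int d^2\theta\,\big[U^{cT}\hat Y_uQH_u+D^{cT}\hat Y_dQH_d
+E^{cT}\hat Y_eLH_d\big]+h.c.\Big) ,
\label{lag}
\end{align}
where $f$ runs over the matter and Higgs fields. The $K$'s depend on
$\phi,\phi^\dagger,\eta,\bar\eta$, and the $\hat Y$'s on $\phi,\eta$. Every
invariant operator is present, with an independent coefficient of order 1,
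which is real if CP is imposed. In particular, the trilinear terms are not
proportional to the Yukawa couplings. As in ref.~\cite{pt}, the breaking of
the GUT is assumed to make the coefficients different for different $f$.

The flavon VEVs and $F$-terms are fixed power series in $\la$. Any physical
quantity $x$ then has an expansion in $\la$, whose leading exponent is the
same for all values of the coefficients outside a set of measure zero. We
write $x\sim\la^n$ if this generic exponent is $n$, $x\gtrsim\la^n$ if it is
at most $n$, and $x=\calo(\la^n)$ if it is at least $n$. These relations
express what the symmetry guarantees. A particular theory above $\Lambda$ may
of course fail to generate some operators.

We denote by $Y_{u,d,e}$ the Yukawa matrices for canonically normalized
fields, and by $y_i$ their singular values. We require that the symmetry
reproduce the observed pattern
\begin{gather}
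(y_u,y_c,y_t)\sim(\la^8,\la^4,1) ,\qquad
(y_d,y_s)\sim y_b\,(\la^4,\la^2) ,\nonumber\\
V_{us}\sim\la ,\qquad V_{cb}\sim V_{ts}\sim\la^2 ,\qquad
V_{ub}\sim V_{td}\sim\la^3 ,\qquad J\sim\la^6 ,
\label{data}
\end{gather}
where $V$ is the CKM matrix and $J$ its Jarlskog invariant.

\subsection{A model with the families in the ${\bf 2+1}$ representation}

Let $\Gamma$ be the subgroup of U(2) generated by
\be
r=\mat{\omega&0\\0&1} ,\qquad
s=\frac1{\sqrt3}\mat{1&\sqrt2\\ \sqrt2&-1} ,\qquad \omega=e^{2\pi i/3} .
\ee
It has 48 elements, and its image in SO(3) is the tetrahedral group. Since
$(sr)^3=-i$, it contains the multiples $\pm1,\pm i$ of the unit matrix. We
call ${\bf 2}$ the defining representation. The symmetric matrices,
$S\to gSg^T$, form an irreducible triplet ${\bf 3}$. The traceless matrices,
$Z\to gZg^\dagger$, also form an irreducible triplet. On the singlets
${\bf 1}_k$ ($k=0,1,2$), $r$ acts as $\omega^k$, while $s$ and $i$ act
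trivially. The group is closed under complex conjugation, which we take as
the action of CP in flavor space.

We choose
\be
G_H=\Gamma\times{\rm U(1)}_u\times{\rm U(1)}_d ,
\ee
with the assignments of table 1, and we impose CP, with $\ms$ real. The two
U(1) factors are global and do not distinguish the families. We also impose
the usual U(1)$_R$, under which the matter fields have charge 1 and the other
fields of table 1 and $\eta$ are neutral. The $\mu$-term then arises from
$K_\mu$ and is of order $\ms$ \cite{gm}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||cc|cc||ccc|ccccc|}
\hline
 &$\psi_a$&$\psi_3$&$H_u$&$H_d$&$\chi_u$&$S_u$&$\zeta_u$
 &$\chi_d$&$\Phi$&$S_d,S_d'$&$\rho$&$\zeta_d$\\
\hline
$\Gamma$&$\bar{\bf 2}$&${\bf 1}_0$&${\bf 1}_0$&${\bf 1}_0$
 &${\bf 1}_0$&${\bf 3}$&${\bf 1}_1$
 &${\bf 1}_0$&${\bf 2}$&${\bf 3}$&${\bf 1}_0$&${\bf 1}_2$\\
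U(1)$_u$&$-\frac14$&$-\frac14$&$-\frac12$&$\frac12$&1&1&1&0&0&0&0&0\\
U(1)$_d$&$-\frac14$&$-\frac14$&$\frac12$&$-\frac12$&0&0&0&1&1&1&2&2\\
\hline
\end{tabular}
\caption{Field content. Here $\psi=Q,U^c,D^c,L,E^c$ and $a=1,2$. We call the
last two groups of fields up flavons and down flavons.}
\end{table}

No flavon has a negative charge. Holomorphy then forces $\hat Y_u$ to be
linear in the up flavons, and $\hat Y_{d,e}$ to be linear in the down flavons
of unit charge. The element $i$ changes the sign of $\psi_a\psi_b$, so that
no singlet can enter the $2\times2$ block. Hence, to all orders in
$1/\Lambda$,
\be
\hat Y_u=\mat{h_1^uS_u&0\\0&h_2^u\chi_u} ,\qquad
\hat Y_d=\mat{h_1^dS_d+h_2^dS_d'&h_3^d\Phi\\ h_4^d\Phi^T&h_5^d\chi_d} ,
\label{yuk}
\ee
and $\hat Y_e$ has the form of $\hat Y_d$ with other coefficients. Each $h$
has an independent term linear in $\eta$. It is essential that the top
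coupling also involves a flavon. If it were allowed by itself, no symmetry
acting identically on all the $\psi$ could keep $\chi_dS_u$ out of
$\hat Y_d$.

The VEVs, derived in the appendix, are
\begin{gather}
\chi_u\sim\rho\sim1 ,\qquad \chi_d\sim\zeta_u\sim\zeta_d\sim\la^2 ,\qquad
\Phi\sim\la^4\mat{\la\\1} ,\nonumber\\
S_d,S_d'\sim\la^4\mat{\la^2&\la^4\\ \la^4&1} ,\qquad
S_u\sim\la^4\mat{\la^2&\la\\ \la&1} ,\qquad \det S_u\sim\la^{12} .
\label{vev}
\end{gather}
All of them are real, except for the entries of $S_u$. For the latter,
\be
\det S_u\ \mbox{is real} ,\qquad \im S_u^{22}=\calo(\la^7) ,\qquad
\xi\equiv S_u^{12}/S_u^{22}\ \mbox{has a phase of order 1} .
\label{phase}
\ee
Flavons also get $F$-terms, which are known to be dangerous \cite{rv}, and we
keep them. We show in the appendix that the $F$-terms, divided by $\ms$, are
bounded by the same powers of $\la$ as in eqs.~(\ref{vev}) and (\ref{phase}).
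For the real quantities, $\det S_u$ included, the imaginary part of the
$F$-term is smaller by a further factor $\la^{10}$.

Let us extract the masses and mixings. At leading order the K\"ahler
potential only rescales the $h$'s (see section 3.2), and
\begin{gather}
y_t=|h_2^u\chi_u| ,\qquad y_c=|h_1^uS_u^{22}| ,\qquad
y_u=|h_1^u\det S_u/S_u^{22}| ,\nonumber\\
y_b=|h_5^d\chi_d| ,\qquad y_s=|h_1^dS_d^{22}+h_2^dS_d'^{\,22}| ,\qquad
y_d=|h_1^dS_d^{11}+h_2^dS_d'^{\,11}| ,
\end{gather}
with similar expressions for the leptons. The third family mixes through
$\hat Y_d$, and the first two through $\hat Y_u$. In terms of the real
numbers $x_a=h_4^d\Phi^a/(h_5^d\chi_d)$ we get
\be
V\simeq\mat{1&-\xi^*&0\\ \xi&1&0\\0&0&1}
\mat{1&0&x_1\\0&1&x_2\\-x_1&-x_2&1}
\simeq\mat{1&-\xi^*&x_1-\xi^*x_2\\ \xi&1&x_2\\-x_1&-x_2&1} ,
\label{ckm}
\ee
and $J\simeq x_1x_2\im\xi$. This gives eq.~(\ref{data}), with
$y_b\sim\la^2$.

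For $x_a>0$, the four parameters $|\xi|$, $x_1$, $x_2$ and $\arg\xi$ are just
$|V_{us}|$, $|V_{td}|$, $|V_{ts}|$ and the angle $\beta_{\rm CKM}$ of the
unitarity triangle. The values $0.23$, $0.0086$, $0.041$ and $23^\circ$ give
$|V_{ub}|\simeq3.7\times10^{-3}$ and $J\simeq3\times10^{-5}$. The nine masses
are also independent; the second triplet $S_d'$ is there to allow
$m_e/m_\mu\neq m_d/m_s$. Since the leading-order map onto the thirteen
observables has maximal rank, the corrections of relative order $\la^2$ can
be absorbed in the parameters.

The VEVs (\ref{vev}) also have the right size. At the GUT scale and for
$\tan\beta\simeq10$ one has \cite{am} $y_t\simeq0.5$, $y_b\simeq0.07$,
$y_c\simeq1.4\times10^{-3}$, $y_s\simeq10^{-3}$, $y_d\simeq5\times10^{-5}$
and $y_u\simeq3\times10^{-6}$. These are within a factor of about two of
$1,\la^2,\la^4,\la^4,\la^6$ and $\la^8$. All the non-singlet flavons share
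the scale $\la^4$, which implies $V_{cb}\sim m_s/m_b$ and
$m_c/m_t\sim y_b\,m_s/m_b$.

\section{The sfermion mass matrices}

We write the soft masses as $\tilde f^\dagger{\bf m}^2_f\tilde f$ and define
$\delta^f={\bf m}_f^2/\ms^2$ in the fermion mass basis. For $Q$ we use the
down-quark basis, and we write $\bar\delta^Q$ for the same matrix in the
up-quark basis. The sbottom and stau contributions to the down-quark and
electron EDMs are proportional to
\be
\varphi_d\equiv\frac{y_b}{y_d}\im(\delta^D_{31}\delta^Q_{31}) ,\qquad
\varphi_e\equiv\frac{y_\tau}{y_e}\im(\delta^E_{31}\delta^L_{31}) .
\label{phidef}
\ee
These quantities are rephasing invariant. They play the same role as a phase
in the trilinear term of the first family.

\subsection{Lower bounds for any horizontal symmetry}

In every theory of the class defined in section 2.1 the following holds.
\begin{quote}
(A) Any two eigenvalues of any ${\bf m}_f^2$ differ by
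$\delta m^2\gtrsim y_c^2\,\ms^2\sim\la^8\ms^2$.

(B) For $i\neq j$, $\delta^{Q,D,L,E}_{ij}\gtrsim|V_{ti}V_{tj}|$ and
$\bar\delta^Q_{ij},\delta^U_{ij}\gtrsim y_b^2|V_{ib}V_{jb}|$.

(C) $\varphi_{d,e}\gtrsim y_c^2\,J\,y_b/y_d\sim\la^{10}$.
\end{quote}

The derivation rests on two observations. The first is that the set of
allowed operators is unchanged if we exchange $K_Q$ with $K_D$ and transpose
$\hat Y_d$, because $Q$ and $D^c$ transform identically. This is an
invertible linear map of the coefficients, and it exchanges $\delta^Q$ with
$\delta^D$. The two matrices therefore have the same generic exponents. The
same is true of $\bar\delta^Q$ and $\delta^U$. Moreover, all the matter $K_f$
contain the same operators, and so do $\hat Y_e$ and $\hat Y_d$. It is then
enough to establish (A) and (B) for $Q$, and (C) for $\varphi_d$.

The second observation is that $T\equiv Y_u^\dagger Y_u$, seen as a function
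of the flavons, transforms under $G_H$ and CP exactly as ${\bf m}_Q^2$ does.
Therefore
\be
{\bf m}_Q^2\to{\bf m}_Q^2+\ms^2\,(t_1T+t_2T^2) ,\qquad t_{1,2}\ \mbox{real} ,
\label{shift}
\ee
is merely a shift of order 1 in the coefficients of the operators
$\bar\eta\eta\,Q^\dagger\cdots Q$. It affects neither the Yukawa matrices nor
${\bf m}_D^2$. If a polynomial in the entries of ${\bf m}_Q^2$ is
$\calo(\la^n)$, then so is each coefficient of its expansion in $t_{1,2}$.

To obtain (A), apply this to the discriminant
$\prod_{i<j}(m_i^2-m_j^2)^2/\ms^{12}$ of ${\bf m}_Q^2$. The coefficient of
$t_1^6$ is the discriminant of $T$, which is $\sim y_c^4$. No difference
$m_i^2-m_j^2$ exceeds $\calo(\ms^2)$, and so each of them is
$\gtrsim y_c^2\ms^2$.

To obtain (B), note that in the down basis
$T_{ij}=\sum_ky_k^2V_{ki}^*V_{kj}\sim V_{ti}^*V_{tj}$. For $\bar\delta^Q$ we
use instead $Y_d^\dagger Y_d$, whose entries in the up basis are
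$\sum_ky_k^2V_{ik}V_{jk}^*$. The bottom term dominates the 13 and 23 entries.
In the 12 entry the strange term is comparable, but it cannot cancel the
bottom term: the entry times $V_{us}^*V_{cs}$ has imaginary part
$\pm(y_b^2-y_d^2)J$.

For (C), let $v=\delta^D_{31}$ and suppose that
$\im(v\,\delta^Q_{31})=\calo(\la^n)$. By eq.~(\ref{shift}), $\im(v\,T_{31})$
and $\im[v\,(T^2)_{31}]$ are $\calo(\la^n)$ too. With $a=V_{tb}^*V_{td}$ and
$b=V_{cb}^*V_{cd}$, the unitarity of $V$ gives
\begin{align}
\big[T^2-(y_u^2+y_c^2)T\big]_{31}&=(y_t^2-y_u^2)(y_t^2-y_c^2)\,a ,\nonumber\\
\big[(y_u^2+y_t^2)T-T^2\big]_{31}&=(y_c^2-y_u^2)(y_t^2-y_c^2)\,b .
\end{align}
Thus $\im(va)=\calo(\la^n)$ and $\im(vb)=\calo(\la^n)/y_c^2$. But $a$ and $b$
are two sides of the unitarity triangle, and $v$ cannot cancel the phases of
both. Indeed, the identity $b\im(va)-a\im(vb)=v^*\im(ab^*)$, together with
$|\im(ab^*)|=|J|$ and $a\sim b\sim\la^3$, implies
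\be
|vJ|\le|b|\,|\im(va)|+|a|\,|\im(vb)|=\calo(\la^{n+3})/y_c^2 .
\ee
By (B), $v\gtrsim\la^3$. We conclude that $\la^n\gtrsim y_c^2J$, which is
(C).

\subsection{The SSB terms of the model}

We now return to the model of section 2.2. Let $Z$ be any matrix built, with
real coefficients, from the flavon VEVs, the $F$-terms (divided by $\ms$) and
their conjugates, such that $\psi^\dagger Z\psi$ is invariant. We claim that
\be
Z=\mat{z&&\\&z&\\&&z_3}
+\calo\mat{\la^8&\la^9&\la^7\\ \la^9&\la^8&\la^6\\ \la^7&\la^6&0} ,\qquad
\im Z=\calo\mat{\la^{10}&\la^9&\la^{11}\\ \la^9&\la^{10}&\la^{10}\\
\la^{11}&\la^{10}&\la^{10}} ,
\label{Z}
\ee
with $z,z_3=\calo(1)$. Here and below the imaginary part is taken entry by
entry. Each monomial in $Z$ obeys four selection rules:
\begin{quote}
$i$) By U(1)$_d$, the total number of factors $\chi_d,\Phi,S_d,S_d'$ and
their conjugates is even. Each of them is $\calo(\la^2)$.

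$ii$) By the element $-1$, the entries $a3$ and $3a$ contain $\Phi$ or
$\Phi^*$.

$iii$) By the element $i$, a triplet cannot be the only non-singlet factor in
the other entries. By the element $-1$, neither can a doublet.

$iv$) By the element $r$, an entry with exactly one index 1 contains at least
one factor charged under $r$, while a diagonal entry contains either none or
at least two. The charged factors are $\Phi^1$, $S^{11}$, $S^{12}$ and
$\zeta_{u,d}$. Each costs at least one power of $\la$ more than the basic
counting, which is $\la^4$ for a non-singlet and 1 for a singlet.
\end{quote}

Monomials made only of singlets give a multiple of the unit matrix in the
$2\times2$ block, since its traceless part is an irreducible triplet. By
$iii$) all the other monomials in this block are $\calo(\la^8)$. By $i$) and
$ii$) the entries $a3$ and $3a$ are $\calo(\la^{4+2})$. Rule $iv$) adds a
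power of $\la$ to the 12, 21, 13 and 31 entries. This proves the first half
of eq.~(\ref{Z}), and with it the bound on $\im Z_{12}$ and $\im Z_{21}$.

Monomials without $S_u$ have imaginary parts suppressed by a further
$\la^{10}$, so we need only consider those with $S_u$. In the entries $a3$
and $3a$ they are $\calo(\la^{4+6})$, with one more power of $\la$ for $a=1$.
In a diagonal entry, $S_u$ must come with a second non-singlet. If this is a
down flavon, rule $i$) makes the monomial $\calo(\la^{4+4+2})$. With three or
more factors of $S_u$ it is $\calo(\la^{12})$. There remain the monomials
quadratic in $S_u$. Those with factors charged under $r$ are
$\calo(\la^{8+2})$ by $iv$). The others involve only $S_u^{22}$, and by
eq.~(\ref{phase}) their imaginary part is $\calo(\la^{4+7})$. This completes
the proof of eq.~(\ref{Z}). The argument for the 33 entry also shows that
every invariant function of the flavons has an imaginary part
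$\calo(\la^{10})$.

To follow these bounds through products of matrices, let us say that $M$ is
of type $(n,n')$ if $M_{ij}=\calo(\la^{n_{ij}})$ and
$\im M_{ij}=\calo(\la^{n'_{ij}})$. With
$(n\circ m)_{ij}=\min_k(n_{ik}+m_{kj})$, the product of matrices of types
$(n,n')$ and $(m,m')$ is of type $(n\circ m,\min\{n\circ m',n'\circ m\})$. We
need the symmetric matrices of exponents
\begin{gather}
p=\mat{0&3&3\\3&0&2\\3&2&0} ,\qquad
p'=\mat{10&9&11\\9&10&10\\11&10&10} ,\nonumber\\
w=\mat{4&5&3\\5&2&2\\3&2&0} ,\qquad
w'=\mat{14&11&11\\11&12&10\\11&10&10} .
\end{gather}
A direct computation gives
\be
p\circ p=p ,\quad p\circ p'=p' ,\quad w\circ p=w ,\quad w'\circ p=w' ,\quad
w\circ p'=\mat{14&13&13\\11&12&12\\11&10&10}\ge w' .
\label{minplus}
\ee
Let $\calr$ be the set of matrices of type $(p,p')$, $\caly$ the set of type
$(w,w')$, and $\calk\subset\calr$ the set of matrices of the form (\ref{Z}).
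All three are closed under sums, transposition and complex conjugation. From
eqs.~(\ref{minplus}) and (\ref{Z}),
\be
\calr\calr\subset\calr ,\qquad \calr\,\caly\,\calr\subset\caly ,\qquad
\calk\calk\subset\calk .
\label{closure}
\ee

Inserting the flavon superfields in eq.~(\ref{lag}), we write
$K_f=K_f^0+(\eta K_f^1+h.c.)+\bar\eta\eta K_f^2$ and
$\hat Y=\hat Y^0+\eta\hat Y^1$. For the matter fields the $K_f^i$ are in
$\calk$, and so are $N_f=(K_f^0)^{-1/2}$ and $C_f=(K^0_f)^{-1}K_f^1$. For the
Higgs fields these are invariant functions. Eliminating the auxiliary fields
and normalizing the kinetic terms, we obtain
\begin{align}
{\bf m}_f^2&=\ms^2\,N_f\,(K_f^{1\dagger}C_f-K_f^2)\,N_f ,\qquad
Y_d=N_{H_d}\,N_D^T\,\hat Y_d^0\,N_Q ,\nonumber\\
A_d&=-\ms N_{H_d}\,N_D^T\,\big(\hat Y_d^1-C_D^T\hat Y_d^0-\hat Y_d^0C_Q
-C_{H_d}\hat Y_d^0\big)\,N_Q ,
\label{soft}
\end{align}
and similarly for the other Yukawa and trilinear matrices. By
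eqs.~(\ref{yuk}) and (\ref{vev}), $\hat Y_{d,e}^{0,1}/\chi_d\in\caly$. Hence
\be
{\bf m}_f^2/\ms^2\in\calk ,\qquad Y_{d,e}/y_b\in\caly ,\qquad
A_{d,e}/(\ms y_b)\in\caly .
\label{classes}
\ee

Equation (\ref{classes}) is stable under the radiative corrections of the
low-energy theory. These involve matrices such as $Y_u^\dagger Y_u$ and
$Y_u^\dagger A_u$, which are themselves matrices $Z$ of the kind considered
above, and their traces. The gaugino masses are real at tree level, because
there is no holomorphic invariant of the flavons. The parameters $\mu$ and
$B\mu$ are invariant functions, so their phases are $\calo(\la^{10})$.

The same reasoning applies to the matrices $\Delta^{d,e}$ that multiply the
dipole operators of the down quarks and charged leptons. At first order in
the Higgs VEVs, and at any loop order, each is a sum of terms $Z^TYZ'$ and
$Z^T(A/\ms)Z'$, with $Z,Z'\in\calk$. We factor out the loop factor and the
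mass scale. Then $\Delta^{d,e}/y_b\in\caly$.

\subsection{The fermion mass basis}

We still have to show that the unitary matrices which make $R_D^TY_dR_Q$
diagonal and positive belong to $\calr$. Let $Y=Y_d/y_b$. To remove the
entries $Y_{ji}$ and $Y_{ij}$, with $j>i$, we rotate $Q$ by $e^X$ and $D^c$
by $e^{X'}$, where $X$ and $X'$ are anti-Hermitian and
\be
X_{ji}=-Y_{ji}/Y_{jj} ,\qquad X'_{ji}=-Y_{ij}/Y_{jj} .
\ee
For $ji=31,32,21$ these ratios are $\calo(\la^3,\la^2,\la^3)$, with imaginary
parts $\calo(\la^{11},\la^{10},\la^9)$. So $X,X'$ and their exponentials are
in $\calr$, and by eq.~(\ref{closure}) the rotated $Y$ is again in $\caly$.

We first treat the third row and column. What remains in these entries after
one step is smaller by at least $\la^2$, since it involves either the
$2\times2$ block of $Y$ or higher powers of $X,X'$. The iteration therefore
converges. We then treat the 12 and 21 entries in the same way, gaining a
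factor $Y_{11}/Y_{22}\sim\la^2$ at each step. The resulting diagonal matrix
is in $\caly$, so its entries are real up to phases $\calo(\la^{10})$. The
final rephasing is thus in $\calr$ as well, and $R_{Q,D}\in\calr$. The
leptons are treated identically.

For $R\in\calr$ and $Z\in\calk$, the off-diagonal entries of $R^\dagger ZR$
are $(z_3-z)R_{3i}^*R_{3j}$, plus terms $\calo(\la^9,\la^7,\la^6)$ for
$ij=12,13,23$. Together with (B) this gives
\be
(\delta_{12},\delta_{13},\delta_{23})\sim(\la^5,\la^3,\la^2) ,\qquad
\im(\delta_{12},\delta_{13},\delta_{23})=\calo(\la^9,\la^{11},\la^{10}) ,
\label{res1}
\ee
for $Q$, $D^c$, $L$ and $E^c$. The two nearly degenerate eigenvalues of a
Hermitian matrix (\ref{Z}) are split by $\calo(\la^8)$, the mixing with the
third family adding only $\calo(\la^{12})$. Using also (A), (C) and
eq.~(\ref{phidef}), we find
\be
\delta m^2/\ms^2\sim\la^8 ,\qquad \varphi_d\sim\varphi_e\sim\la^{10} .
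\label{res2}
\ee
No other contribution to the dipole moments is larger. Indeed
$\Delta^{d,e}/y_b$ is still in $\caly$ in the mass basis, so that for all six
down quarks and charged leptons
\be
\frac{\im\Delta_{ii}}{y_i}=\calo(\la^{10}) ,\qquad
\frac{\Delta_{12}}{y_b},\ \frac{\Delta_{21}}{y_b}=\calo(\la^5) .
\label{res3}
\ee
The last value is that of the third-family contribution
$\delta^E_{31}\delta^L_{32}$, which by (B) cannot be reduced. With general
trilinear terms, the models of refs.~\cite{pt,bhrr} give $\la^3$ instead.

In the up sector, the entries $3a$ and $a3$ of $Y_u$ come only from the
matrices $N_f$, and are $\calo(\la^7,\la^6)$ for $a=1,2$. The same procedure
gives rotations of this size with the third family, followed by a 12 rotation
of order $\la$. Applying them to eq.~(\ref{Z}), and using (B), we obtain for
$\bar\delta^Q$ and $\delta^U$
\be
(\delta_{12},\delta_{13},\delta_{23})\sim(\la^9,\la^7,\la^6)
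\sim y_b^2\,(\la^5,\la^3,\la^2) .
\label{res4}
\ee
The model thus reaches every one of the bounds (A), (B) and (C).

\section{Phenomenological implications}

The numbers in this section are order-of-magnitude estimates. We set the
unknown coefficients to 1, neglect the running, and take all the superpartner
masses and $\mu$ equal to $m$.

\subsection{FCNC processes and EDMs}

By eqs.~(\ref{ckm}) and (\ref{res1}), the down-squark mass insertions are
almost real in the convention in which the third row of $V$ is real. The
supersymmetric contributions to $K$, $B_d$ and $B_s$ mixing therefore have
the phase of the top box diagram, up to a sign. They can change
$\varepsilon_K$ and $\Delta m_{B_{d,s}}$, but not the phases of $B_d$ and
$B_s$ mixing. A new contribution to either of these phases would exclude the
model. By eq.~(\ref{res4}), the effects in $D$ mixing are negligible.

The strongest constraint comes from the left--right scalar operator in
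$\varepsilon_K$. The gluino boxes \cite{ggms} give for its coefficient
\be
|\im C_4|\simeq\frac{23}{180}\frac{\alpha_3^2}{m^2}\,
|\delta^Q_{12}\delta^D_{12}|\sin2\beta_{\rm CKM}
\simeq\frac{8\times10^{-11}}{m^2} ,
\ee
where we used $\alpha_3=0.085$ and
$\delta_{12}=|V_{td}V_{ts}|\simeq3.5\times10^{-4}$. The limit on $|\im C_4|$
is about $10^{-11}\,{\rm TeV}^{-2}$ \cite{utfit}, and is met for $m$ above
about 3 TeV. With $\delta_{12}=\la^3$, as in ref.~\cite{pt}, and a phase
factor $1/2$, the same formula requires about 50 TeV.

In the bino--slepton loop, the diagram with two flavor-changing insertions
has the parameter integral $\int_0^1dx\,x^4(1-x)=1/30$, in place of
$\int_0^1dx\,x^2(1-x)=1/12$ for the flavor-conserving diagram \cite{pr}. This
gives
\be
|d_e|\simeq\frac{e\,\alpha' m_e\tan\beta}{120\pi\,m^2}\,|\varphi_e|
\simeq3\times10^{-27}\,e\,{\rm cm}\times|\varphi_e|\,
\frac{\tan\beta}{10}\left(\frac{1\,{\rm TeV}}{m}\right)^2 ,
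\label{de}
\ee
with $\alpha'=g'^2/4\pi$. The experimental limit is
$4.1\times10^{-30}\,e\,$cm \cite{jila}. CKM-like slepton mixings with
unconstrained phases give
$\varphi_e\simeq|V_{td}|^2m_\tau/m_e\simeq0.25$, and need $m$ above 10 TeV.
In our model the phases are of order $\la^{10}\simeq10^{-7}$. Even including
the phase of $\mu$, whose coefficient is some twenty times larger than that
in eq.~(\ref{de}) \cite{pr}, we expect $|d_e|$ of order
$10^{-32}\,e\,$cm for $m=1$ TeV. By eq.~(\ref{res3}), the down- and
strange-quark moments have equally small phases.

\subsection{$\mu\to e\gamma$}

The same diagram gives the largest contribution to $\mu\to e\gamma$. With the
normalization of ref.~\cite{hisano},
\be
{\rm BR}=\frac{48\pi^3\alpha}{G_F^2}\big(|a_{12}|^2+|a_{21}|^2\big) ,\qquad
|a_{ij}|\simeq\frac{\alpha'\tan\beta}{120\pi\,m^2}\,
\frac{m_\tau}{m_\mu}\,|\delta^E_{3i}\delta^L_{3j}| .
\ee
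For $|\delta^E_{3i}\delta^L_{3j}|=|V_{td}V_{ts}|$ we obtain
\be
{\rm BR}(\mu\to e\gamma)\simeq4\times10^{-13}
\left(\frac{\tan\beta}{10}\right)^2\left(\frac{1\,{\rm TeV}}{m}\right)^4 .
\ee
The limit $1.5\times10^{-13}$ \cite{meg} is met for $m$ above about 1.3 TeV.
By (B), no symmetry commuting with SO(10) can suppress this contribution
further.

\subsection{CP violation in the up sector}

The up quark is less protected, because the $F$-term of $S_u$ is complex. Let
us go to the basis in which $S_u={\rm diag}(\sigma_1,\sigma_2)$, with
positive $\sigma_1\sim\la^8$ and $\sigma_2\sim\la^4$, and denote this
$F$-term by $\ms F$. The sum $F_{11}/\sigma_1+F_{22}/\sigma_2$ comes from the
$F$-term of $\ln\det S_u$. It is therefore $\calo(1)$, and real up to
$\calo(\la^{10})$. The invariant
${\rm tr}(S_u^\dagger F)=\sigma_1F_{11}+\sigma_2F_{22}$ also has an imaginary
part $\calo(\la^{10})$. It follows that $\im F_{22}/\sigma_2$, and with it
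$\im F_{11}/\sigma_1$, is $\calo(\la^2)$. The off-diagonal entries of the
matrices (\ref{Z}) shift the 11 entries of $Y_u$ and $A_u/\ms$ only by terms
such as $Z_{21}F_{21}$ and $Z_{31}Z'_{31}$, which are
$\calo(\la^{14})=\calo(\la^6y_u)$. The phase of the up-quark dipole moment is
then
\be
\varphi_u=\calo(\la^2) .
\ee
It falls to $\calo(\la^6)$ if $F$ is a real multiple of $S_u$. We do not
claim that these two values are optimal.

The induced chromoelectric moment is
$\tilde d_u\simeq5\alpha_3m_u\varphi_u/(72\pi m^2)$ \cite{pr}, or about
$2\times10^{-28}$ cm for $m=3$ TeV. The mercury limit is
$6\times10^{-27}$ cm \cite{hg}. The model thus points to hadronic EDMs as the
first sign of new CP violation. The QCD angle $\bar\theta$ is relaxed by an
axion, with a decay constant of order $\Lambda$, since
U(1)$_u\times$U(1)$_d$ has a color anomaly and is spontaneously broken.

\section{Conclusions}

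We have asked how well a horizontal symmetry that acts identically on all the
fermions can control general SSB terms. The answer is fixed by the quark
masses and mixings:
\be
\frac{\delta m^2}{m^2}\sim y_c^2 ,\qquad
\delta^{Q,D,L,E}_{ij}\sim|V_{ti}V_{tj}| ,\qquad
\varphi_{d,e}\sim y_c^2\,J\,\frac{m_b}{m_d} .
\ee
No group or breaking pattern does better, and a finite subgroup of U(2), with
two family-universal U(1) factors and CP, reaches these values. The mechanism
has two parts. The non-singlet flavons are no larger than $y_c$. Holomorphy
keeps the Cabibbo angle and the CKM phase in the up sector, leaving the
down-quark and lepton couplings real. A common superpartner mass of a few TeV
is then compatible with our estimates of $\varepsilon_K$, $\mu\to e\gamma$
and the EDMs.

The construction has its limits. It assumes that supersymmetry breaking
preserves CP. The sizes of the VEVs are inputs, as in ref.~\cite{bhrr}, and
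no precise relation between masses and mixings is predicted. We have not
built the Higgs sector of a complete SO(10) theory, nor discussed neutrino
masses.

\newpage
\appendix
\section*{Appendix. The flavon VEVs and $F$-terms}

From a triplet $S$ one can form the three combinations
\be
q_0=(S^{22})^2-2\sqrt2\,S^{11}S^{12} ,\qquad
q_1=(S^{11})^2+2\sqrt2\,S^{12}S^{22} ,\qquad q_2=\det S .
\ee
Substituting $r$ and $s$ shows that $q_k(S)$ is a ${\bf 1}_k$. In a Cartesian
basis of the triplet, $\Gamma$ contains all the sign changes of the three
components, and these act trivially on the ${\bf 1}_k$. The $q_k$ span the
three squares. Hence every polynomial in $S$ that transforms as a
${\bf 1}_k$ is a polynomial in $q_0,q_1,q_2$.

As in ref.~\cite{af}, we introduce driving fields $X_n$ of $R$-charge 2, so
that the flavon superpotential is $W=\sum_nX_nf_n(\phi)$. There is a
supersymmetric vacuum wherever $X_n=0$ and $f_n=0$. We take each $X_n$ to be
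charged under only one of the two U(1) factors. Since no flavon has a
negative charge, each $f_n$ is a polynomial in the up flavons alone or in the
down flavons alone. The two sectors are exactly decoupled in $W$.

Below, $\kappa$ stands for a real number of order 1, different in each term.
The explicit powers of $\la$ are our choice of the sizes of the couplings.
They are not imposed by $G_H$, but are protected by the non-renormalization
theorem.

{\bf Up sector}: We use four driving fields, for which the $f_n$ have
representation and charge $({\bf 1}_0,2)$, $({\bf 1}_2,2)$, $({\bf 1}_0,3)$
and $({\bf 1}_2,4)$. With $q_k=q_k(S_u)$, the equations $f_n=0$ are
\begin{gather}
q_0=\kappa\la^8\chi_u^2 ,\qquad q_2=\kappa\la^8\zeta_u^2 ,\qquad
\zeta_u^3=\kappa\la^6\chi_u^3 ,\nonumber\\
q_1^2+\kappa\la^7q_1\chi_u\zeta_u+\kappa\la^{14}\chi_u^2\zeta_u^2=0 .
\label{upeq}
\end{gather}
This is their most general form. The other allowed terms are $q_0\chi_u$ and
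$q_2\zeta_u$ in the third equation, and $q_0q_2$, $q_0\zeta_u^2$ and
$q_2\chi_u^2$ in the fourth. All of them can be eliminated with the first two
equations.

We make $\chi_u$ real by a U(1)$_u$ rotation and choose the real root for
$\zeta_u$. Then $q_0$ and $q_2$ are real. The last equation is a real
quadratic for $q_1$. If its discriminant is negative, $q_1$ is complex and CP
is broken, by the mechanism used in ref.~\cite{nr}. Any phase can be obtained
in this way. Setting $S_u^{22}=\la^4a$, $S_u^{12}=\la^5b$ and
$S_u^{11}=\la^6(b^2+\la^2c)/a$, we have
\be
q_0=\la^8\big[a^2+\calo(\la^3)\big] ,\qquad
q_1=\la^9\big[2\sqrt2\,ab+\calo(\la^3)\big] ,\qquad q_2=\la^{12}c .
\ee
For $q_0>0$ these equations have a non-degenerate solution with $c$ real,
$\im a=\calo(\la^3)$ and $b$ complex. This is the VEV given in
eqs.~(\ref{vev}) and (\ref{phase}).

{\bf Down sector}: We use ten driving fields, whose quantum numbers can be
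read from the equations
\begin{gather}
\chi_d^2=\kappa\la^4\rho ,\qquad \zeta_d^3=\kappa\la^6\rho^3 ,\qquad
q_0(\Phi\Phi^T)=\kappa\la^{16}\rho^2 ,\qquad
q_1(\Phi\Phi^T)=\kappa\la^{13}\zeta_d^2 ,\nonumber\\
q_0(S)=\kappa\la^8\rho ,\qquad q_1(S)=0 ,\qquad
q_2(S)=\kappa\la^8\zeta_d\qquad(S=S_d,S_d') .
\label{downeq}
\end{gather}
The zero follows from the symmetry, since no product of singlets is a
${\bf 1}_1$ of charge 2. We take $\rho$ and the $\kappa$'s positive. The
first two equations give real $\chi_d,\zeta_d\sim\la^2$. Let
$(S^{22},S^{11},S^{12})=(\la^4a,\la^6b,\la^8c)$ and
$(\Phi^1,\Phi^2)=(\la^5b',\la^4a')$. For $\la\to0$ the remaining equations
become
\be
a^2=\kappa\rho ,\quad ab=\kappa\frac{\zeta_d}{\la^2} ,\quad
b^2+2\sqrt2\,ac=0 ,\quad a'^4=\kappa\rho^2 ,\quad
2\sqrt2\,a'^3b'=\kappa\frac{\zeta_d^2}{\la^4} .
\ee
This system is triangular and has a real solution with non-zero Jacobian. By
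the implicit function theorem the solution persists for small $\la$, and it
stays exactly real.

The symmetry allows further terms in eq.~(\ref{downeq}), such as mixed
products of $S_d$, $S_d'$ and $\Phi\Phi^T$. They have real coefficients and
contain only down flavons. We scale their coefficients with $\la$ so that, on
the VEVs, they are of the order of the terms shown. The same theorem then
gives a real solution of the form (\ref{vev}) for an open set of all the
couplings.

{\bf $F$-terms}: The Jacobians being non-zero, all the flavons pair up with
the driving fields, except for two flat directions. These are parametrized by
$t_u=\ln\chi_u$ and $t_d=\frac12\ln\rho$. The smallest mass comes from the
last of eqs.~(\ref{upeq}) and is $M\sim\la^{13}\Lambda$. For $\Lambda$ near
$10^{17}$ GeV this is about $10^8$ GeV, and we neglect terms suppressed by
powers of $\ms/M$.

We give each coupling in $W$ an independent SSB term of the corresponding
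size, $\kappa\to\kappa(1+a_\kappa\eta)$, with $a_\kappa$ real and of order 1.
The heavy superfields are integrated out by solving $f_n=0$ with these
couplings \cite{pd}. A flavon of charges $(n_u,n_d)$ then has
\be
F_\phi=\ms\sum_\kappa a_\kappa\,\kappa\frac{\partial\phi}{\partial\kappa}
+(n_uF_{t_u}+n_dF_{t_d})\,\phi .
\label{F}
\ee
Equations (\ref{vev}) and (\ref{phase}) hold for all real $\kappa$ in an open
set, and the rescaled solutions are analytic in $\kappa$ and $\la$. The first
term in eq.~(\ref{F}) therefore obeys the same bounds and reality conditions
as the VEVs.\footnote{Couplings of the $X_n$ to $H_uH_d$ enter through
$\kappa\to\kappa(1+a'_\kappa H_uH_d)$. They contribute to $K_\mu$ an
invariant function, to which the same bounds apply.}

It remains to find $F_{t_u}$ and $F_{t_d}$. The fields $t_i$ have no
superpotential. Their K\"ahler potential is
$K^0+(\eta K^1+h.c.)+\bar\eta\eta K^2$, where each term depends only on the
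$t_i+t_i^*$. Denoting derivatives by subscripts, the auxiliary equations give
\be
F_{t_i}=-\ms\sum_j\big(K^0_{ij}\big)^{-1}K^1_j ,
\ee
where $(K^0_{ij})^{-1}$ is the inverse of the metric, which is real and of
order 1. The function $K^1$ is an invariant built from the VEVs and from the
first term of eq.~(\ref{F}). By section 3.2, $\im K^1=\calo(\la^{10})$ for
all $\chi_u$ and $\rho$ of order 1, and the same holds for its derivatives.
Thus $F_{t_i}=\calo(\ms)$ and $\im F_{t_i}=\calo(\la^{10}\ms)$, and
eq.~(\ref{F}) has the properties stated in section 2.2. Finally, the
potential of the $t_i$ contains the arbitrary function $-\ms^2K^2$. For an
open set of its coefficients there is a minimum at $\chi_u,\rho\sim1$.

\begin{thebibliography}{99}
\bibitem{pt} A. Pomarol and D. Tommasini, Nucl. Phys. {\bf B466} (1996) 3,
hep-ph/9507462.
\bibitem{early} M. Dine, R. Leigh and A. Kagan, hep-ph/9304299;
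P. Pouliot and N. Seiberg, hep-ph/9308363.
\bibitem{bhrr} R. Barbieri, L.J. Hall, S. Raby and A. Romanino,
hep-ph/9610449; see also R. Barbieri, G. Dvali and L.J. Hall, hep-ph/9512388.
\bibitem{dudas} E. Dudas, G. von Gersdorff, S. Pokorski and R. Ziegler,
arXiv:1308.1090; M. Linster and R. Ziegler, arXiv:1805.07341.
\bibitem{rvv} G.G. Ross, L. Velasco-Sevilla and O. Vives, hep-ph/0401064;
S. Antusch, S.F. King and M. Malinsk\'y, arXiv:0708.1282.
\bibitem{akmr} S. Antusch, S.F. King, M. Malinsk\'y and G.G. Ross,
arXiv:0807.5047.
\bibitem{nr} Y. Nir and R. Rattazzi, hep-ph/9603233.
\bibitem{acl} A. Aranda, C.D. Carone and R.F. Lebed, hep-ph/9910392.
\bibitem{ns} Y. Nir and N. Seiberg, Phys. Lett. {\bf B309} (1993) 337.
\bibitem{aloni} D. Aloni, P. Asadi, Y. Nakai, M. Reece and M. Suzuki,
arXiv:2104.02679.
\bibitem{ishiduki} M. Ishiduki, S.-G. Kim, N. Maekawa and K. Sakurai,
arXiv:0901.3400.
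\bibitem{mfv} G. D'Ambrosio, G.F. Giudice, G. Isidori and A. Strumia,
hep-ph/0207036; for a comparison with horizontal symmetries see Z. Lalak,
S. Pokorski and G.G. Ross, arXiv:1006.2375.
\bibitem{nirraz} Y. Nir and G. Raz, hep-ph/0206064.
\bibitem{bhs} S. Dimopoulos and L.J. Hall, hep-ph/9411273; R. Barbieri,
L.J. Hall and A. Strumia, hep-ph/9504373.
\bibitem{gm} G.F. Giudice and A. Masiero, Phys. Lett. {\bf B206} (1988) 480.
\bibitem{rv} G.G. Ross and O. Vives, hep-ph/0211279.
\bibitem{am} S. Antusch and V. Maurer, arXiv:1306.6879.
\bibitem{ggms} F. Gabbiani, E. Gabrielli, A. Masiero and L. Silvestrini,
hep-ph/9604387.
\bibitem{utfit} M. Bona {\it et al.} (UTfit Collaboration), arXiv:0707.0636.
\bibitem{pr} M. Pospelov and A. Ritz, hep-ph/0504231.
\bibitem{jila} T.S. Roussy {\it et al.}, arXiv:2212.11841.
\bibitem{hisano} J. Hisano, T. Moroi, K. Tobe and M. Yamaguchi,
hep-ph/9510309.
\bibitem{meg} MEG II Collaboration, arXiv:2504.15711.
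\bibitem{hg} B. Graner, Y. Chen, E.G. Lindahl and B.R. Heckel,
arXiv:1601.04339.
\bibitem{af} G. Altarelli and F. Feruglio, hep-ph/0512103.
\bibitem{pd} A. Pomarol and S. Dimopoulos, hep-ph/9505302.
\end{thebibliography}

\end{document}
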